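\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\rd{{\rm d}}
\def\bN{\mathbb N}
\def\bZ{\mathbb Z}
\def\bE{\mathbb E}
\def\cP{\mathcal P}
\def\cD{\mathcal D}
\numberwithin{equation}{section}

\begin{document}

\title[An injection for residue class biases]{An injection for residue class
biases in partitions and overpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schlosser and Zhou showed that, for $1\le a<b\le m$, weighted overpartitions
are biased towards parts congruent to $a$ rather than to $b$ modulo $m$.
We prove their inequality in full by a single injection: interchange the two
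residue classes, and restore the size by adjoining parts equal to $b-a$.
A variant gives their inequality for partitions into distinct parts. We also
derive their asymptotic formulas for symmetric residue classes from those of
Hardy and Ramanujan, without a Tauberian theorem.
\end{abstract}
\maketitle

\section{Introduction}
Write $\bN=\{1,2,\ldots\}$ and $\bN_0=\bN\cup\{0\}$. We use $\cP$ for the set of
partitions and $\cD$ for the subset of partitions into distinct parts; both
contain the empty partition. A partition $\lambda$ has $\ell(\lambda)$ parts,
with sum $|\lambda|$. The \emph{size} of a pair $(\lambda,\mu)\in\cP\times\cD$ is
$|\lambda|+|\mu|$, and its \emph{weight} is $x^{\ell(\lambda)}y^{\ell(\mu)}$, where
$x,y\ge0$ and $0^0=1$. The total weight $p_n(x,y)$ of the pairs of size $n$ counts
unrestricted partitions, distinct partitions and overpartitions of $n$ when
$(x,y)$ is $(1,0)$, $(0,1)$ and $(1,1)$, respectively.

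Fix integers $1\le a<b\le m$, and let $\ell_{a,m}(\lambda,\mu)$ count the parts of
$\lambda$ and of $\mu$ that are congruent to $a$ modulo $m$. Put
$$\delta(\lambda,\mu):=\ell_{a,m}(\lambda,\mu)-\ell_{b,m}(\lambda,\mu).$$
As in \cite{SZ}, $p_n(a,b,m;x,y)$ is the total weight of the pairs of size $n$
with $\delta>0$, and $p_n(b,a,m;x,y)$ is that of the pairs of size $n$ with
$\delta<0$.

The comparison of these two numbers began with Kim--Kim--Lovejoy \cite{KKL}, who
treated unrestricted partitions with $(a,b,m)=(1,2,2)$. Kim--Kim \cite{KK} dealt
with $(a,b)=(1,m)$ and $(1,m-1)$, and Chern \cite{Chern} proved that
$$p_n(a,b,m;1,0)\ge p_n(b,a,m;1,0)$$
for all $a<b$. Chern's proof rests on a double $q$-series and needs a separate,
long argument for $(a,b)=(1,2)$. Binner \cite{Binner} replaced that argument by a
short proof that an inner sum of the double series has non-negative
coefficients. For the parity case there are also combinatorial proofs, of
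sharper inequalities, in \cite{KKL} and in the paper of
Banerjee--Bhattacharjee--Dastidar--Mahanta--Saikia \cite{BBDMS}. The latter
reverses the parities of parts by shifting them, using several maps and a
count of the partitions left over.

In this paper we give short proofs of the three main results of Schlosser and
Zhou \cite[Theorems~1.1--1.3]{SZ}. Our principal object is the first, which
contains Chern's theorem and its analogue for overpartitions.

\begin{theorem}\label{th1}
If $1\le a<b\le m$, $x\ge1$ and $y\ge0$, then for every $n\in\bN_0$,
$$p_n(a,b,m;x,y)\ge p_n(b,a,m;x,y).$$
\end{theorem}

The proof in \cite{SZ} distinguishes three cases and uses the $q$-binomial
theorem, Heine's transformation and an overpartition analogue of an inequality
of Andrews. Ours is one injection, defined in the same way for all $a,b,m$. It
uses no generating functions and no earlier results. With one step changed, it
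also yields the second theorem, which covers distinct partitions.

\begin{theorem}\label{th2}
Let $1\le a<b\le m$ and $x\ge0$. Suppose that $b-a$ has a positive divisor $k$
such that $2^hk\not\equiv a,b\pmod m$ for all $h\in\bN$. Then for every
$n\in\bN_0$,
$$p_n(a,b,m;x,1)\ge p_n(b,a,m;x,1).$$
\end{theorem}

The third theorem measures the bias of symmetric residue classes. Here
$\psi=\Gamma'/\Gamma$.

\begin{theorem}\label{th3}
Let $1\le a<m/2$. Then
$$\lim_{n\to\infty}\frac{p_n(a,m-a,m;x,y)}{p_n(x,y)}=
\begin{cases}
\dfrac12, & (x,y)=(0,1),\\[3mm]
\dfrac{\psi\left(\frac12+\frac a{2m}\right)-\psi\left(\frac a{2m}\right)}
{2\pi\csc(a\pi/m)}, & (x,y)=(1,0)\text{ or }(1,1).
\end{cases}$$
\end{theorem}

In \cite{SZ} this is deduced from expansions near roots of unity and an
extension of Ingham's Tauberian theorem. We need neither. For $x=1$ our argument
applies to all $a<b$ (Proposition~\ref{beta}). For unrestricted partitions that
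more general limit is due to Li and Zhao \cite{LZ}. We use the same $q$-gamma
evaluation as they do, but replace their Fourier estimates by a bound on
coefficients. For the asymptotics of biases in distinct partitions, see also
\cite{BMRS,Man}.

Section~\ref{sec2} contains the proofs of Theorems~\ref{th1} and \ref{th2}.
Section~\ref{sec3}, which is independent of it, contains the proof of
Theorem~\ref{th3}. In Section~\ref{sec4} we relate the injection to the
$q$-series proofs and record what else it gives.

\section{The proofs of Theorems \ref{th1} and \ref{th2}}\label{sec2}

Put $d=b-a$. Let $\sigma$ be the involution of $\bN$ that interchanges
$$a+jm\longleftrightarrow b+jm\qquad(j\in\bN_0)$$
and fixes all other integers. Applied to every part, $\sigma$ becomes an
involution of $\cP\times\cD$ that preserves $\ell(\lambda)$ and $\ell(\mu)$. It
raises each part of class $a$ by $d$ and lowers each part of class $b$ by $d$.
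Hence
\begin{equation}\label{swap}
\text{$\sigma$ sends a pair of size $n$ with $\delta=-r$ to a pair of size
$n-rd$ with $\delta=r$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th1}]
Given a pair $(\lambda,\mu)$ of size $n$ with $\delta=-r<0$, apply $\sigma$ and
adjoin $r$ parts equal to $d$ to the first component:
$$\Phi(\lambda,\mu):=\bigl(\sigma\lambda\cup(\underbrace{d,\ldots,d}_{r}),\
\sigma\mu\bigr).$$
By \eqref{swap}, the new pair has size $n$. Since $0<d<b\le m$, the adjoined
parts are never in class $b$, and they are in class $a$ exactly when $b=2a$. So
the new pair has $\delta=r$ if $b\ne2a$, and $\delta=2r$ if $b=2a$. Thus its
$\delta$ is positive and determines $r$. Deleting $r$ parts equal to $d$ from the
first component and applying $\sigma$ recovers $(\lambda,\mu)$, so $\Phi$ is
injective. Finally, $\Phi$ multiplies the weight by $x^r\ge1$, and all weights
are non-negative.
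\end{proof}

For example, the partitions of $6$ with more even than odd parts are mapped,
with $(a,b,m)=(1,2,2)$, as follows:
$$(6)\mapsto(5,1),\qquad(4,2)\mapsto(3,1,1,1),\qquad
(2,2,2)\mapsto(1,1,1,1,1,1).$$

For Theorem~\ref{th2} we put the missing amount $rd$ into $\mu$ instead, by
binary addition. This is the combinatorial form of the identity
$\prod_{h\ge0}(1+q^{2^hk})=1/(1-q^k)$ used in \cite{SZ}.

\begin{proof}[Proof of Theorem~\ref{th2}]
We first choose a set $R\subset\bN$, disjoint from the classes $a$ and $b$, whose
finite subsets have pairwise different sums, and such that the set $\Sigma$ of
these sums satisfies $\Sigma+d\subseteq\Sigma$.

If $k\ne a$, then $k\le d<b$ shows that $k$ lies in neither class, and we take
$R=\{k,2k,4k,\ldots\}$, with $\Sigma=k\bN_0$. If $k=a$ and $d/a$ is even, we
replace $k$ by $2k$ and do the same. If $k=a$ and $d/a$ is odd, then $d\ge3a$,
because $2k\ne b$. Hence $a<3a<b$, and we take
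$R=\{3a\}\cup\{2a,4a,8a,\ldots\}$, with $\Sigma=\{0,2a,3a,4a,5a,\ldots\}$.

Now let $(\lambda,\mu)$ have size $n$ and $\delta=-r<0$. Apply $\sigma$. If the
parts of $\sigma\mu$ lying in $R$ have sum $s$, replace them by the unique subset
of $R$ with sum $s+rd$. By \eqref{swap}, the result is a pair in $\cP\times\cD$
of size $n$ with $\delta=r$. It determines $r$, then $s$, and then
$(\lambda,\mu)$. This injection preserves $\ell(\lambda)$, and therefore the
weight, since $y=1$.
\end{proof}

\section{The bias of symmetric residue classes}\label{sec3}

We write $(w;q)_\infty=\prod_{j\ge0}(1-wq^j)$ and
$(v,w;q)_\infty=(v;q)_\infty(w;q)_\infty$. The only asymptotic results on
partitions that we need are the classical formulas of Hardy and Ramanujan
\cite{HR} (see \cite{Sills} for exact series that imply the first two):
\begin{equation}\label{HR1}
p_n(1,0)=\frac{e^{2\pi\sqrt{n/6}}}{4\sqrt3\,n}\bigl(1+O(n^{-1/2})\bigr),\qquad
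p_n(1,1)=\frac{e^{\pi\sqrt n}}{8n}\bigl(1+O(n^{-1/2})\bigr),
\end{equation}
\begin{equation}\label{HR2}
p_n(0,1)\sim\frac{e^{\pi\sqrt{n/3}}}{4\sqrt[4]3\,n^{3/4}}.
\end{equation}

\subsection{Unrestricted partitions and overpartitions}
Fix $y\in\{0,1\}$. Put $P(n)=p_n(1,y)$, with $P(n)=0$ for $n<0$, and put
$t=c/\sqrt n$, where $c=\pi/\sqrt6$ if $y=0$ and $c=\pi/2$ if $y=1$.

\begin{lemma}\label{ratio}
As $n\to\infty$, uniformly for $i\in\bN_0$,
$$\frac{P(n-i)}{P(n)}=e^{-ti}+O\bigl(te^{-ti/2}\bigr).$$
\end{lemma}
\begin{proof}
If $i\le n^{3/4}$, then $2c(\sqrt{n-i}-\sqrt n)=-ti+O(t^3i^2)$, and $t^3i^2$ is
bounded. By \eqref{HR1} the ratio is $e^{-ti}(1+O(t+t^2i+t^3i^2))$, which
suffices because $(1+u+u^2)e^{-u/2}$ is bounded for $u\ge0$. If $i>n^{3/4}$, the
ratio is $O(ne^{-ti})$, by \eqref{HR1} and the inequality
$2c\sqrt{n-i}\le2c\sqrt n-ti$ for $i\le n$. In this range $ne^{-ti/2}=O(t)$.
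\end{proof}

\begin{proposition}\label{beta}
Let $1\le a<b\le m$, $\alpha=a/m$ and $\beta=b/m$, and let $B$ be the beta
function. For $y\in\{0,1\}$,
$$\lim_{n\to\infty}\frac{p_n(a,b,m;1,y)}{p_n(1,y)}
=\frac1{B(\alpha,\beta)}\int_0^1\frac{u^{\alpha-1}}{(1+u)^{\alpha+\beta}}\,\rd u.$$
\end{proposition}
\begin{proof}
Choose one of the $P(n)$ pairs of size $n$ and weight $1$ uniformly at random.
Fix a real $s$ with $|s|<1/16$. Let $v_j$ be $e^{st}$ for $j$ in class $a$,
$e^{-st}$ for $j$ in class $b$, and $1$ otherwise. Then $P(n)\,\bE e^{st\delta}$ is
the coefficient of $q^n$ in $\prod_{j\ge1}(1+yv_jq^j)/(1-v_jq^j)$. The quotient of
this product by $\sum_{i\ge0}P(i)q^i=\prod_{j\ge1}(1+yq^j)/(1-q^j)$ is
$$F(q)=\sum_{i\ge0}F_iq^i:=\prod_{j\ge1}
\left(1+\frac{(v_j-1)yq^j}{1+yq^j}\right)
\left(1-\frac{(v_j-1)q^j}{1-q^j}\right)^{-1},$$
so that $\bE e^{st\delta}=\sum_{i\ge0}F_iP(n-i)/P(n)$.

For large $n$ we have $|v_j-1|\le2|s|t$. Hence $|F_i|$ is at most the coefficient
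of $q^i$ in $\prod_{j\ge1}(1-2|s|tq^j/(1-q^j))^{-2}$. Evaluate this product at
$q=e^{-t/2}$. Using $e^u-1\ge ue^{u/2}$ for $u\ge0$, and $(1-u)^{-1}\le e^{2u}$ for
$0\le u\le1/2$, we get
$$\sum_{i\ge0}|F_i|e^{-ti/2}\le
\prod_{j\ge1}\left(1-\frac{4|s|e^{-tj/4}}j\right)^{-2}
\le\exp\Biggl(16|s|\sum_{j\ge1}\frac{e^{-tj/4}}j\Biggr)=O\bigl(t^{-16|s|}\bigr).$$
Lemma~\ref{ratio} now gives
\begin{equation}\label{transfer}
\bE e^{st\delta}=F(e^{-t})+O\bigl(t^{1-16|s|}\bigr)=F(e^{-t})+o(1).
\end{equation}

We evaluate the main term as in \cite{LZ}. For $u>0$, the function
$\Gamma_Q(u)=(1-Q)^{1-u}(Q;Q)_\infty/(Q^u;Q)_\infty$ tends to $\Gamma(u)$ as
$Q\to1^-$ (see \cite[Section~1.10]{GR}). Put $Q=e^{-mt}$, $\tau=s/m$ and
$$W(Q):=\frac{(Q^\alpha,Q^\beta;Q)_\infty}{(Q^{\alpha-\tau},Q^{\beta+\tau};Q)_\infty}
=\frac{\Gamma_Q(\alpha-\tau)\Gamma_Q(\beta+\tau)}{\Gamma_Q(\alpha)\Gamma_Q(\beta)}.$$
Then $F(e^{-t})=W(Q)$ if $y=0$. Since $1+w=(1-w^2)/(1-w)$, we have
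$F(e^{-t})=W(Q)^2/W(Q^2)$ if $y=1$. In both cases \eqref{transfer} yields
$$\lim_{n\to\infty}\bE e^{st\delta}
=\frac{B(\alpha-\tau,\beta+\tau)}{B(\alpha,\beta)}=\bE U^{-s/m},$$
where $U$ has the density $u^{\alpha-1}(1+u)^{-\alpha-\beta}/B(\alpha,\beta)$ on
$(0,\infty)$. Convergence of moment generating functions to a finite moment
generating function on a neighbourhood of $0$ implies convergence in
distribution \cite{Curtiss}. Thus $t\delta$ tends in distribution to
$-m^{-1}\log U$, which has no atoms, and the probability that $\delta>0$ tends to
the probability that $U<1$.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}
Let $b=m-a$. For $x=1$ we apply Proposition~\ref{beta} with $\beta=1-\alpha$. The
stated value follows from $B(\alpha,1-\alpha)=\pi\csc(\pi\alpha)$ and
$$\int_0^1\frac{u^{\alpha-1}}{1+u}\,\rd u=\sum_{j\ge0}\frac{(-1)^j}{j+\alpha}
=\frac12\left(\psi\Bigl(\frac{1+\alpha}2\Bigr)-\psi\Bigl(\frac\alpha2\Bigr)\right).$$

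For $(x,y)=(0,1)$ we start, as in \cite{SZ}, from Jacobi's triple product
identity \cite[(II.28)]{GR} in the form
$$(-zq^a,-q^{m-a}/z;q^m)_\infty=\frac1{(q^m;q^m)_\infty}
\sum_{r\in\bZ}z^rq^{\omega(r)},\qquad\omega(r)=m\binom r2+ar\ge0.$$
It shows that exactly $h(n-\omega(r))$ distinct partitions of $n$ have
$\delta=r$, where
$$\sum_{i\in\bZ}h(i)q^i=\frac1{(q^m;q^m)_\infty}
\prod_{\substack{j\ge1\\ j\not\equiv\pm a\ (\mathrm{mod}\ m)}}(1+q^j).$$
The factor $1/(1-q^m)$ gives $0\le h(i)\le h(i+m)$ for all $i\in\bZ$.

Now $\omega(r)\equiv ar\pmod m$, and $\omega(r)$ increases with $|r-\kappa|$, where
$\kappa=1/2-a/m\in(0,1/2)$. List the integers $r$ of one residue class modulo $m$
by increasing distance from $\kappa$. They satisfy $r\ge1$ and $r\le0$
alternately, and $h(n-\omega(r))$ is non-increasing along the list. Each class
therefore contributes an alternating sum with non-increasing terms to
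$$2p_n(a,m-a,m;0,1)-p_n(0,1)=\sum_{r\ge1}h(n-\omega(r))-\sum_{r\le0}h(n-\omega(r)),$$
and this difference is at most $m\max_{i\le n}h(i)$ in absolute value.

To bound the maximum, fix $J\in\bN$ and put $L=\omega(Jm)$. For $1\le j\le J$, the
number $L-\omega(jm)$ is a non-negative multiple of $m$. Since $p_n(0,1)$ is
non-decreasing in $n$, we have for $0\le i\le n$
$$Jh(i)\le\sum_{1\le j\le J}h(i+L-\omega(jm))\le p_{i+L}(0,1)\le p_{n+L}(0,1).$$
By \eqref{HR2}, $p_{n+L}(0,1)\sim p_n(0,1)$. As $J$ is arbitrary,
$\max_{i\le n}h(i)=o(p_n(0,1))$, and the limit is $1/2$. \qed

\section{Remarks on the injection}\label{sec4}

\begin{remark}
Both features of $\Phi$ have counterparts in the earlier proofs. The shift of
size in \eqref{swap} corresponds to the factor $1-q^{r(b-a)}$ in the double
series of \cite{Chern,SZ}. The doubling of $r$ when $b=2a$ corresponds to
Binner's comparison \cite{Binner} of the terms with indices $r$ and $2r$.
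Adjoining the part $b-a$ in all cases is what makes the series, and the separate
treatment of $(a,b)=(1,2)$, unnecessary.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{th1} writes $p_n(a,b,m;x,y)-p_n(b,a,m;x,y)$ as a sum of
terms $(x^r-1)x^{\ell(\lambda)}y^{\ell(\mu)}$ plus the weight of the pairs missed by
$\Phi$. This difference is therefore a polynomial in $x-1$ and $y$ with
non-negative integer coefficients. The same map compares $\delta\ge r_0$ with
$\delta\le-r_0$ for any $r_0\in\bN$. It also works if the parts are confined to
any $\sigma$-invariant set containing $b-a$.
\end{remark}

\begin{remark}
The condition $x\ge1$ in Theorem~\ref{th1} cannot be dropped, since
$p_2(1,2,2;x,0)=x^2$ and $p_2(2,1,2;x,0)=x$.
\end{remark}

\end{document}
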